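# Almost Blaschke Manifolds: A Construction via Cut Loci

Claude

*Autonomous unpublished manuscript*

## Abstract

A closed Riemannian manifold whose injectivity radius equals its diameter has the cohomology of a sphere or a projective space. We show that this fails for almost equality in every dimension at least four. For all $p,q\ge2$, the product $S^p\times S^q$ carries explicit real analytic metrics with sectional curvature at most $1$, injectivity radius $\pi$ and diameter arbitrarily close to $\pi$. These metrics live on the cut locus of two linked great spheres. In every dimension at least six we obtain examples with arbitrarily large Betti numbers. The reduced homology of any finite complex, shifted by three, occurs as a summand in the homology of an example.

## 1 Introduction

On a closed Riemannian manifold $M$, every geodesic stops minimizing at a time between the injectivity radius $\operatorname{inj}M$ and the diameter $\operatorname{diam}M$. The cut locus $\mathrm{Cu}(x)$ of a point therefore lies in a shell about $x$ with these two radii. When they agree, $M$ is called a *Blaschke manifold*, and its cut loci and topology are very restricted. This paper asks what survives when the shell is merely thin.

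### 1.1 A survey of the Blaschke condition

In a Blaschke manifold the cut locus of every point is a smooth submanifold. By the work of Bott and Samelson, the cohomology ring is that of a compact rank one symmetric space; see [Besse, 1978]. The Blaschke conjecture asserts that the metric itself is symmetric. Under the assumptions $\sec\le1$ and $\operatorname{inj}=\operatorname{diam}=\pi$ this is due to Rovenskii and Toponogov; see [Shankar et al., 2005, §2]. A proof of the full conjecture appears in the recent preprint [OpenAI, 2026], which we do not use.

The corresponding pinching problem is the following.

**Question.** Is there $\varepsilon(n)>0$ such that every closed $n$-manifold with $\operatorname{inj}/\operatorname{diam}>1-\varepsilon(n)$ has the topology of a compact rank one symmetric space?

Durumeric [1984] obtained topological restrictions, with pinching constants that depend on a lower curvature bound. For manifolds with $\sec\le1$ and $\operatorname{inj}\ge\pi$ there are sphere theorems under an upper volume bound; see [Nagano, 2018]. We know of no earlier answer to the question as stated.

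### 1.2 Overview of results

Call a closed smooth manifold *almost Blaschke* if it admits metrics with $\operatorname{inj}/\operatorname{diam}$ arbitrarily close to $1$.

**Theorem A.** *Let $p,q\ge2$ and $0<\theta\le\frac14$. Then $S^p\times S^q$ carries a real analytic metric with*
$$\sec\le1,\qquad \operatorname{inj}=\pi,\qquad \operatorname{diam}\le\pi+8\sqrt\theta .$$

So the question has a negative answer for every $n\ge4$, even under the curvature bound of the Rovenskii–Toponogov theorem. Four is the least possible dimension for a simply connected counterexample.

The cut locus of a point is a deformation retract of the complement of that point [Prasad, 2023, Chapter 4]. In these examples, then, every $\mathrm{Cu}(x)$ has the homotopy type of $S^p\vee S^q$, although it lies at almost constant distance from $x$.

One might still hope for a finiteness theorem. Our second result rules this out.

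**Theorem B.** *Let $n\ge6$. Write $S^{n-5}=W_+\cup W_-$, where $W_\pm$ are nonempty compact smooth domains, possibly disconnected, meeting exactly along their common boundary. There is a closed simply connected $n$-manifold $M$ with*
$$H_i(M;\mathbb Z)\cong\widetilde H_{i-3}(W_+;\mathbb Z)\oplus\widetilde H_{i-3}(W_-;\mathbb Z)\qquad(0<i<n)$$
*which carries, for every $\varepsilon>0$, a smooth metric with $\sec\le1$, $\operatorname{inj}\ge\pi$ and $\operatorname{diam}<\pi+\varepsilon$.*

**Corollary C.**

1. *In each dimension $n\ge6$, the third Betti number is unbounded on simply connected almost Blaschke manifolds.*
2. *For every nonempty finite simplicial complex $K$ and all large $n$, some almost Blaschke $n$-manifold has $\widetilde H_{*-3}(K;\mathbb Z)$ as a direct summand of its homology.*
3. *Every closed $2$-connected $6$-manifold is almost Blaschke.*

### 1.3 Outline of the paper

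Section 2 recalls facts about upper curvature bounds. In Section 3 we compute the cut locus of two linked great spheres and put a metric on it. Section 4 studies this metric and proves Theorem A. In Section 5 we glue copies of it into a singular space, smooth that space, and prove Theorem B and Corollary C.

## 2 Preliminaries

Only §2.1 is needed for Theorem A.

### 2.1 Injectivity radius

**Lemma 2.1** (Klingenberg; see [Cheeger and Ebin, 1975, Chapter 5]). *Let $M$ be closed with $\sec\le\kappa$, where $\kappa>0$. If $\operatorname{inj}M<\pi/\sqrt\kappa$, then $M$ has a closed geodesic of length $2\operatorname{inj}M$.*

Such a geodesic is an isometrically embedded circle, because its arcs of length at most $\operatorname{inj}M$ minimize.

### 2.2 CAT(1) spaces

We refer to [Bridson and Haefliger, 1999, Part II]. A closed Riemannian manifold is CAT($\kappa$), for $\kappa>0$, exactly when $\sec\le\kappa$ and $\operatorname{inj}\ge\pi/\sqrt\kappa$.

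In a CAT(1) space, points at distance less than $\pi$ are joined by a unique shortest path. A closed subset is *$\pi$-convex* if it contains this path whenever it contains the endpoints. It is then CAT(1) itself. By uniqueness, fixed sets of isometries and images of $1$-Lipschitz retractions are $\pi$-convex. So are intersections of such sets.

**Theorem 2.2** (Reshetnyak). *Two compact CAT(1) spaces, glued along $\pi$-convex subsets by a length-preserving homeomorphism, form a CAT(1) space.*

On passing to Euclidean cones, this is the CAT(0) gluing theorem [Bridson and Haefliger, 1999, II.3.14 and II.11.1].

For a function $s\ge0$ on $B$, let $B\times_sF$ denote the warped product with length element $g_B+s^2g_F$. The fibre is collapsed over the zeros of $s$. We use the following special case of [Alexander and Bishop, 2016, Theorem 2.2].

**Theorem 2.3.** *Let $B$ be a closed Riemannian CAT(1) manifold. Let $s\ge0$ be a nonzero Lipschitz function satisfying $s''+s\ge0$, in the generalized sense, along unit speed geodesics. Suppose that $s^{-1}(0)\ne\emptyset$, and that $s$ has initial derivative $1$ along each unit speed shortest path from $s^{-1}(0)$. Then there is $c>0$ such that $B\times_sF$ is CAT(1) for every compact CAT($c$) length space $F$.*

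## 3 Cut locus of two linked great spheres

The cut locus of the standard Hopf link in $S^3$ is the Clifford torus [Prasad, 2023, Chapter 4]. We take the same configuration in higher dimensions and push the two components close together.

### 3.1 The link and its cut locus

Fix $j,k\ge0$ and $0<\theta<\pi/2$, and put $p=j+2$, $q=k+2$. Write points of the Euclidean space $E=\mathbb R^3\times\mathbb R^3\times\mathbb R^j\times\mathbb R^k$ as $X=(u,w,y,z)$. Introduce the rotated coordinates
$$v=u\cos\theta+w\sin\theta,\qquad \tilde w=w\cos\theta-u\sin\theta,$$
and the subspaces
$$A=\{w=0,\ z=0\},\qquad B=\{\tilde w=0,\ y=0\}.$$
They have dimensions $p+1$ and $q+1$, and $A\cap B=A^\perp\cap B^\perp=0$. The orthogonal projections $P_AX$ and $P_BX$ have coordinates $(u,y)$ and $(v,z)$.

Let $N=S(A)\sqcup S(B)$ be the union of their unit spheres in $S(E)$, and let $r=d(N,\cdot)$. We have $\cos d(x,S(A))=|P_Ax|$, and likewise for $B$. Hence $x$ is reached by more than one shortest path from $N$ exactly when $|P_Ax|=|P_Bx|$. The cut locus is the closure of the set of such points [Prasad, 2023, Chapter 4], so
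$$\mathrm{Cu}(N)=\{x\in S(E):|P_Ax|=|P_Bx|\}.$$
The map $x\mapsto x/\cos r$ identifies it with
$$M^{j,k}=\{X\in E:\ |u|^2+|y|^2=1=|v|^2+|z|^2\}\cong S^p\times S^q .$$

### 3.2 A metric on the cut locus

Let $\Pi_1,\Pi_2$ be the orthogonal projections onto $A^\perp,B^\perp$. The functions $f_i(X)=|\Pi_iX|$ are the distances to $A$ and $B$. On $M^{j,k}$ they have the common value
$$t=f_1=f_2=\sqrt{|X|^2-1},$$
which is positive because $A\cap B=0$. Their gradients $\nu_i=\Pi_iX/t$ are unit vectors. They are distinct because $A^\perp\cap B^\perp=0$.

**Definition 3.1.** We equip $M^{j,k}$ with the form
$$g=|dX|^2-dt^2 .$$
On $\mathrm{Cu}(N)$ this reads $g=(g_{\mathrm{round}}-dr^2)/\cos^2r$.

For a tangent vector $\xi\ne0$ we have $dt(\xi)=\langle\frac12(\nu_1+\nu_2),\xi\rangle$, and so $|dt(\xi)|<|\xi|$. Thus $g$ is a real analytic Riemannian metric. It is invariant under $O(j)\times O(k)$ acting on $(y,z)$.

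**Lemma 3.2.** *The map $X\mapsto(a,\nu)=(P_AX,\nu_1)$ is a diffeomorphism $M^{j,k}\to S(A)\times S(A^\perp)$, and*
$$g=|da|^2+t^2|d\nu|^2. \tag{3.1}$$
*If $a=(u,y)$ and $\nu=(\omega,\zeta)\in\mathbb R^3\times\mathbb R^k$, then $t$ is the positive root of*
$$t^2\big(|\omega|^2\sin^2\theta+|\zeta|^2\big)+2t\,(u\cdot\omega)\sin\theta\cos\theta=1-|u|^2\cos^2\theta. \tag{3.2}$$

*Proof.* We have $X=a+t\nu$, and (3.2) is the condition $|v|^2+|z|^2=1$. Its leading coefficient and right side are positive. So for every $(a,\nu)$ it has exactly one positive root, and this root is simple. Finally, $|dX|^2=|da|^2+dt^2+t^2|d\nu|^2$. ∎

By (3.1), a curve along which $\nu$ is constant and $a$ traverses a great circle is a closed geodesic of length $2\pi$. We call these geodesics *horizontal*. By uniqueness of geodesics, a geodesic with $\nu'=0$ at one time is horizontal.

**Remark 3.3.** The pairs $(X,t)$ describe the hyperplanes of hyperbolic space that support the convex hull of $S(A^\perp)\cup S(B^\perp)$ along both spheres. Polar duals of hyperbolic polyhedra are CAT(1) [Hodgson and Rivin, 1993; Charney and Davis, 1995]. Propositions 4.1 and 4.2 are smooth relatives of that theorem, and we prove them directly.

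## 4 Geometric properties

In this section $M=M^{j,k}$.

### 4.1 Curvature

**Proposition 4.1.** *The metric $g$ has $\sec\le1$. Along each unit speed geodesic there are smooth functions $\lambda_1,\lambda_2\ge0$ with*
$$X''+X=\lambda_1\Pi_1X+\lambda_2\Pi_2X. \tag{4.1}$$

*Proof.* The map $\bar X=(X,t)$ embeds $M$ isometrically, with codimension three, in the Minkowski space $E\times\mathbb R$. Put $\bar\nu_i=(\nu_i,1)$ and $b=1-\langle\nu_1,\nu_2\rangle>0$. Differentiating $\langle\bar X,\bar X\rangle=1$ and $t=f_i(X)$ shows that $\bar X,\bar\nu_1,\bar\nu_2$ are normal to $M$. They satisfy
$$\langle\bar X,\bar X\rangle=1,\qquad \langle\bar X,\bar\nu_i\rangle=\langle\bar\nu_i,\bar\nu_i\rangle=0,\qquad\langle\bar\nu_1,\bar\nu_2\rangle=-b,$$
so they form a basis of the normal space.

Let $H_i$ be the Euclidean Hessian of $f_i$. It is positive semidefinite, as $f_i$ is convex. Differentiating the same equations again gives $\langle\mathrm{II},\bar X\rangle=-g$ and $\langle\mathrm{II},\bar\nu_i\rangle=-H_i$. Therefore
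$$\mathrm{II}=-g\,\bar X+\frac1b\big(H_2\bar\nu_1+H_1\bar\nu_2\big).$$
For $g$-orthonormal vectors $\xi,\eta$, the Gauss equation yields
$$\sec(\xi,\eta)=1-\frac1b\Big[H_1(\xi,\xi)H_2(\eta,\eta)+H_2(\xi,\xi)H_1(\eta,\eta)-2H_1(\xi,\eta)H_2(\xi,\eta)\Big].$$
The bracket is nonnegative, by the Cauchy–Schwarz inequality for $H_1$ and $H_2$ and the inequality of arithmetic and geometric means.

A geodesic satisfies $\bar X''=\mathrm{II}(X',X')$. This gives (4.1) with $\lambda_1=H_2(X',X')/(bt)$ and $\lambda_2=H_1(X',X')/(bt)$. ∎

In coordinates, (4.1) reads
$$u''+u=-\lambda_2\tilde w\sin\theta,\qquad w''+w=\lambda_1w+\lambda_2\tilde w\cos\theta, \tag{4.2}$$
$$y''+y=\lambda_2y,\qquad z''+z=\lambda_1z. \tag{4.3}$$

### 4.2 Closed geodesics

Along a fixed geodesic these equations are linear, so oscillation theory applies.

**Proposition 4.2.** *Every nonconstant closed geodesic of $M$ has length at least $2\pi$.*

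*Proof.* Suppose $X(\tau)$ is a unit speed geodesic with period $\ell<2\pi$. It is not horizontal, so the derivative of $\nu=(w/t,z/t)$ never vanishes.

*Step 1: the direction of $z$ is constant.* By (4.3), any linear functional of $z$ is an $\ell$-periodic solution of $f''+(1-\lambda_1)f=0$. If a nonzero periodic solution vanishes somewhere, it changes sign. It then has two zeros at distance at most $\ell/2<\pi$, which Sturm comparison forbids.

Hence any functional that vanishes on $z$ at one time vanishes at all times. So either $z\equiv0$, or $z$ is a positive function times a fixed unit vector.

*Step 2: a component of $w$ has a simple zero.* Choose $\tau_0$ where $|z|/t$ is minimal. By Step 1, $(z/t)'(\tau_0)=0$. Since $\nu$ is a unit vector and $\nu'\neq0$, the vector
$$e_1=(w/t)'(\tau_0)$$
is nonzero and orthogonal to $e_2=w(\tau_0)$. Also $e_2\ne0$, for otherwise $|z|/t\equiv1$, which forces $w\equiv0$ and $e_1=0$.

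Put $(\alpha_i,\beta_i)=(u\cdot e_i,\,w\cdot e_i)$. Then
$$\beta_1(\tau_0)=0,\qquad\beta_1'(\tau_0)=t(\tau_0)|e_1|^2>0,\qquad\beta_2(\tau_0)>0.$$
In particular, the two pairs are linearly independent.

*Step 3: a variational contradiction.* On $\ell$-periodic pairs of $H^1$ functions consider
$$I(\alpha,\beta)=\int_0^\ell\Big(\alpha'^2+\beta'^2-\alpha^2-\beta^2+\lambda_1\beta^2+\lambda_2(\beta\cos\theta-\alpha\sin\theta)^2\Big)d\tau .$$
By (4.2), both pairs $(\alpha_i,\beta_i)$ lie in the null space of the associated bilinear form. Since $\ell<2\pi$, Wirtinger's inequality shows that $I$ is positive definite on the pairs of mean zero. This subspace has codimension two, so it is complementary to the span of our two pairs. It follows that $I\ge0$ on all pairs.

Because $\sin\theta$ and $\cos\theta$ are positive,
$$I(|\alpha_1|,|\beta_1|)\le I(\alpha_1,\beta_1)=0.$$
Thus $(|\alpha_1|,|\beta_1|)$ minimizes $I$. It solves the Euler–Lagrange equations weakly and is therefore smooth. But $|\beta_1|$ has a corner at $\tau_0$, a contradiction. ∎

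Lemma 2.1 now gives $\operatorname{inj}M\ge\pi$, and the horizontal geodesics give the reverse inequality.

**Corollary 4.3.** *We have $\operatorname{inj}M=\pi$. In particular, $M$ is CAT(1).*

### 4.3 Diameter

The horizontal spheres $\{\nu=\text{const}\}$ are unit round spheres. For small $\theta$, any two of them nearly touch at a pair of antipodal points, and this bounds the diameter. For singular CAT(1) spaces of diameter $\pi$, compare [Lytchak, 2005].

For a unit vector $e\in\mathbb R^3$, let $X_e\in M$ be the point with $a=(e,0)$ and $\nu=(e,0)$. It has $y=z=0$.

**Lemma 4.4.** *Let $\theta\le\frac14$. Let $X\in M$ have coordinates $a$ and $\nu=(\omega,\zeta)$. For every unit vector $e\perp\omega$, there is a path from $X$ to $X_e$ of length at most*
$$\angle\big(a,(e,0)\big)+4\sqrt\theta .$$
*If $y=0$ at $X$, the path can be chosen inside $\{y=0\}$. The same holds for $z$.*

*Proof.* Write $\omega=|\omega|\hat\omega$, where $\hat\omega$ is a unit vector orthogonal to $e$. Put $\delta=\sqrt\theta$ and $e'=e\cos\delta+\hat\omega\sin\delta$. The path has three parts.

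First keep $\nu$ fixed and move $a$ to $(e',0)$ along a shortest arc. This costs at most $\angle(a,(e,0))+\delta$.

Next keep $a=(e',0)$ fixed and move $\nu$ along the unit speed arc
$$(\omega_\tau,\zeta_\tau)=(\omega\cos\tau+e\sin\tau,\ \zeta\cos\tau),\qquad0\le\tau\le\pi/2.$$
Since $\delta\le\pi/4$,
$$e'\cdot\omega_\tau=|\omega|\sin\delta\cos\tau+\cos\delta\sin\tau\ \ge\ |\omega_\tau|\sin\delta .$$
So every term on the left of (3.2) is nonnegative, while the right side is $\sin^2\theta$. It follows that
$$t|\zeta_\tau|\le\sin\theta,\qquad t|\omega_\tau|\le\frac{\tan\theta}{2\sin\delta}.$$
As $|\omega_\tau|+|\zeta_\tau|\ge1$ and $\theta\le\frac14$, adding these gives $t\le1.1\sqrt\theta$. By (3.1), this part costs less than $2\sqrt\theta$.

Finally keep $\nu=(e,0)$ fixed and move $a$ to $(e,0)$, at cost $\delta$. The last assertion is clear from the construction. ∎

*Proof of Theorem A.* Let $X,X'\in M$ have coordinates $(a,\omega,\zeta)$ and $(a',\omega',\zeta')$. Choose a unit vector $e\in\mathbb R^3$ orthogonal to both $\omega$ and $\omega'$. The two numbers
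$$\angle\big(a,(e,0)\big)+\angle\big(a',(e,0)\big)\quad\text{and}\quad\angle\big(a,(-e,0)\big)+\angle\big(a',(-e,0)\big)$$
add up to $2\pi$, so one of them is at most $\pi$. Passing through $X_e$ or $X_{-e}$ accordingly, we get $d(X,X')\le\pi+8\sqrt\theta$. Proposition 4.1 and Corollary 4.3 give the remaining claims. ∎

**Remark 4.5.** On the set where $u\cdot\omega\le-\frac12$ and $|\zeta|\le\theta$, equation (3.2) gives $t\ge\text{const}/\theta$. By (3.1), the volume of $M$ is at least $\text{const}/\theta^2$. So as $\theta\to0$ there is no upper volume bound and, by Bishop's inequality, no lower Ricci bound. This is consistent with the positive results in §1.1.

## 5 Application to manifolds with large homology

Put $d=n-5$ and $\Gamma=W_+\cap W_-\subset S^d$, and fix $\theta\le\frac14$. We first build a singular space with the required properties and then smooth it.

### 5.1 A singular model

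In $M^{1,1}\cong S^3\times S^3$ consider
$$Q=\{y\ge0,\ z\ge0\},\qquad Q_+=Q\cap\{z=0\},\qquad Q_-=Q\cap\{y=0\}.$$
The faces $Q_\pm$ meet along $M_0=\{y=z=0\}\cong S^2\times S^2$. Let $s=\sqrt{y^2+z^2}$.

By (4.3), $s''+s\ge0$ along unit speed geodesics. At points of $M_0$ we have $g=g_{M_0}+dy^2+dz^2$. Hence Theorem 2.3 applies to $(M^{1,1},s)$ and provides a constant $c>0$. Since $|\nabla s|\to1$ at $M_0$, we may decrease $c$ so that
$$|\nabla s|^2+s^2\ge2c\quad\text{on }M^{1,1}\setminus M_0. \tag{5.1}$$

Choose a metric $h_0$ on $S^d$ that is a product near $\Gamma$, and put $h=L^2h_0$ with $L$ large. Then $\Gamma$ has a product collar $\Gamma\times[-2,2]$, with coordinate $\phi$ and with $W_+$ on the side $\phi\le0$. Remove $\Gamma\times[0,\pi/2)$ from $W_-$, keeping its name, so that
$$S^d=W_+\cup\big(\Gamma\times[0,\pi/2]\big)\cup W_- .$$
As $L\to\infty$, the curvatures of $\Gamma$ and of the doubles $DW_\pm$ tend to zero, and their injectivity radii tend to infinity. Fix $L$ so large that their components are CAT($c$), that $\sec h\le c$, and that Lemma 5.5 below applies.

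**Definition 5.1.** Let $\mathcal X$ be the length space obtained from
$$P=Q\times_s\Gamma,\qquad P_+=Q_+\times_sW_+,\qquad P_-=Q_-\times_sW_-$$
by gluing $P$ to $P_\pm$ along $Q_\pm\times_s\Gamma$. All three pieces share one copy of $M_0$.

**Proposition 5.2.** *The space $\mathcal X$ is CAT(1), and $\operatorname{diam}\mathcal X\le\pi+8\sqrt\theta$.*

*Proof.* Let $F$ be $\Gamma$ or $DW_\pm$. For each component $F'$ of $F$, the space $M^{1,1}\times_sF'$ is CAT(1) by Theorem 2.3. It contains $M_0$ as the fixed set of the isometry $(y,z)\mapsto(-y,-z)$. Gluing along $M_0$ shows that $M^{1,1}\times_sF$ is CAT(1).

The foldings $y\mapsto|y|$, $z\mapsto|z|$ and $DW_\pm\to W_\pm$ induce $1$-Lipschitz retractions of these spaces. The corresponding reflections are isometries. Hence $P$ and $Q_\pm\times_s\Gamma$ are $\pi$-convex in $M^{1,1}\times_s\Gamma$. Likewise $P_\pm$ and $Q_\pm\times_s\Gamma$ are $\pi$-convex in $M^{1,1}\times_sDW_\pm$. Two applications of Theorem 2.2 show that $\mathcal X$ is CAT(1).

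Every point of $\mathcal X$ lies in a copy of $Q$, $Q_+$ or $Q_-$, and each copy contains all the points $X_e\in M_0$. After folding, the paths of Lemma 4.4 stay in that copy. The diameter bound now follows as in the proof of Theorem A. ∎

### 5.2 Topological properties

The space $\mathcal X$ is a closed topological $n$-manifold. Indeed, away from $M_0$ it is glued from manifolds along their boundaries, and a neighbourhood of $M_0$ is homeomorphic to $M_0\times\mathbb R^{d+1}$.

**Proposition 5.3.** *The manifold $\mathcal X$ is simply connected and has the homology stated in Theorem B.*

*Proof.* Define $\sigma:S^d\to[0,1]$ to be $0$ on $W_+$, $\sin^2\phi$ on $\Gamma\times[0,\pi/2]$, and $1$ on $W_-$. On $P$ write $(y,z)=(s\cos\phi,s\sin\phi)$. Every point of $\mathcal X\setminus M_0$ then has a direction $x\in S^d$. Put $Y=sx\in\mathbb R^{d+1}$, with $Y=0$ on $M_0$. The map $(u,v,Y)$ is a homeomorphism from $\mathcal X$ onto
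$$\{\,|u|^2+|Y|^2(1-\sigma)=1=|v|^2+|Y|^2\sigma\,\}\subset\mathbb R^3\times\mathbb R^3\times\mathbb R^{d+1}.$$

The sets $\{u=0\}$ and $\{v=0\}$ are submanifolds of codimension three with product neighbourhoods. Removing them in turn does not change the fundamental group. What remains is the product of $S^2\times S^2$ with the star-shaped set $\{|Y|^2\max(\sigma,1-\sigma)<1\}$. So $\mathcal X$ is simply connected.

The same equations exhibit $\mathcal X$ as the zero set of
$$\Phi=|u|^2-|v|^2+G(Y),\qquad G(Y)=|Y|^2(1-2\sigma),$$
on the $(n+1)$-sphere of radius $\sqrt2$. Shrinking $v$ to zero deforms the cone $\{\Phi>0\}$ onto $\{|u|^2+G>0\}$. The latter is covered by its open subsets $\{u\ne0\}\simeq S^2$ and $\{G>0\}\simeq W_+$. Their intersection is homotopy equivalent to $S^2\times W_+$, and the inclusions correspond to the projections.

Thus $\{\Phi>0\}$ has the homotopy type of the join $S^2\star W_+$, which is the threefold suspension of $W_+$. Similarly $\{\Phi<0\}\simeq S^2\star W_-$. For $0<i<n$, Poincaré and Alexander duality give
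$$H_i(\mathcal X)\cong H^{n-i}(\mathcal X)\cong H_i(S^{n+1}\setminus\mathcal X)\cong\widetilde H_{i-3}(W_+)\oplus\widetilde H_{i-3}(W_-).\qquad∎$$

### 5.3 Two smoothing lemmas

The first lemma is an instance of local flexibility [Bär and Hanke, 2022]. The second uses the warping technique of [Gromov and Thurston, 1987] and [Farrell and Jones, 1989]. We prove the versions that we need.

**Lemma 5.4.** *Let $g_0$ have $\sec\le\kappa$, and let $S$ be a properly embedded submanifold. Let $g_1$ be a metric near $S$ that has the same $1$-jet as $g_0$ along $S$, and has $\sec\le\kappa$ at points of $S$. Assume that $g_1=g_0$ near $S\setminus K$ for some compact $K\subset S$.*

*Then for each $\varepsilon>0$ there is a metric with $\sec\le\kappa+\varepsilon$ that is $\varepsilon$-close to $g_0$ in $C^1$, equals $g_1$ near $S$, and equals $g_0$ outside an arbitrarily small neighbourhood of $K$.*

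*Proof.* Let $\rho$ be the distance to $S$. Let $\chi$ be a fixed cutoff function of $\log\rho/\log\delta$, with values in $[0,1]$, equal to $1$ for $\rho\le\delta^2$ and to $0$ for $\rho\ge\delta$. Then
$$\rho|\nabla\chi|+\rho^2|\nabla^2\chi|=O(1/|\log\delta|).$$
Put $g'=g_0+\chi(g_1-g_0)$ near $K$, and $g'=g_0$ elsewhere.

The difference $g_1-g_0$ is $O(\rho^2)$, and its derivative is $O(\rho)$. So as $\delta\to0$, the $2$-jet of $g'$ at any point of the modified region is within $o(1)$ of the $2$-jet of a constant convex combination of $g_0$ and $g_1$ at the nearest point of $S$. For a fixed $1$-jet, curvature is affine in the second derivatives. These combinations therefore have $\sec\le\kappa$ along $S$, and the lemma follows. ∎

**Lemma 5.5.** *Let $h_0$ be a metric on $S^d$. For all large $L$, there is a smooth metric on $\mathbb R^{d+1}$ with $\sec\le0$ which, outside a ball, is isometric to a region $\{s>s_0\}$ of the cone $ds^2+s^2L^2h_0$.*

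*Proof.* Choose a smooth family $k_\rho$ of metrics on $S^d$, unit round for $\rho\le1$ and equal to $h_0$ for $\rho\ge2$. Consider $d\rho^2+\psi(\rho)^2k_\rho$.

On $[1,2]$ take $\psi=e^{\mu\rho}$. The shape operator of the level sets is $\mu\,\mathrm{Id}+\frac12k_\rho^{-1}\partial_\rho k_\rho$. By the Riccati, Gauss and Codazzi equations, all sectional curvatures are $-\mu^2+O(\mu)$. Fix $\mu>1$ so large that they are negative and $\mu^2\ge\sec h_0$.

Extend $\psi$ to a smooth convex function that equals $\rho$ near $0$ and is affine with slope $L$ near infinity. This is possible for every $L>\mu e^{2\mu}$. Outside $[1,2]$ the metric is a warped product. Its curvatures are convex combinations of $-\psi''/\psi$ and $(\sec k_\rho-\psi'^2)/\psi^2$, which are nonpositive. ∎

### 5.4 Proof of Theorem B

Fix a small $\varepsilon>0$ and put $\kappa=1+\varepsilon$.

*Step 1: making the metric a product near $M_0$.* We work in $M^{2,2}$, where $M_0$ is the fixed set of $O(2)\times O(2)$. It is totally geodesic. The coordinate fields of $y$ and $z$ form a parallel orthonormal frame of its normal bundle, since each spans the $(-1)$-eigenline of an isometric reflection.

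In the associated Fermi coordinates $(y',z')$, the product metric $g_{M_0}+|dy'|^2+|dz'|^2$ has the same $1$-jet along $M_0$ as $g$, and it has $\sec\le1$. Lemma 5.4 gives a metric $\tilde g$ with $\sec\le\kappa$ that equals this product near $M_0$. By construction, $\tilde g$ is still $O(2)\times O(2)$-invariant.

Let $\alpha,\beta$ be the angular coordinates of $y,z\in\mathbb R^2$, and regard $Q\subset M^{1,1}$ as the slice $\alpha=\beta=0$. By invariance,
$$\tilde g=\tilde g|_Q+\tilde y^2d\alpha^2+\tilde z^2d\beta^2$$
over the interior of $Q$. The curvature bound on planes containing $\partial_\alpha$ or $\partial_\beta$ says that $\operatorname{Hess}\tilde y\ge-\kappa\tilde y\,\tilde g$ and $\operatorname{Hess}\tilde z\ge-\kappa\tilde z\,\tilde g$. Hence $\tilde s=\sqrt{\tilde y^2+\tilde z^2}$ satisfies
$$\operatorname{Hess}\tilde s\ge-\kappa\tilde s\,\tilde g\quad\text{on }Q\setminus M_0. \tag{5.2}$$

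The function $\tilde s^2=|\partial_\alpha|^2+|\partial_\beta|^2$ is smooth on $M^{1,1}$ and even in $y$ and $z$. Near $M_0$ it equals $y'^2+z'^2$. The formula in the proof of Lemma 5.4 shows that $\tilde s^2-s^2=O(s^4)$, with derivative $O(s^3)$, uniformly in $\delta$. For small $\delta$, (5.1) therefore gives
$$|\nabla\tilde s|^2+\tilde s^2\ge c. \tag{5.3}$$

Now rebuild $P$ and $P_\pm$ using $\tilde g$ and $\tilde s$. The bases are totally geodesic in $(M^{2,2},\tilde g)$, and $\nabla\tilde s$ is tangent to the faces $Q_\pm$. Each sectional curvature of a warped product is a convex combination of base curvatures, numbers $-\operatorname{Hess}\tilde s(\xi,\xi)/\tilde s$ with $|\xi|=1$, and numbers $(\sec_{\mathrm{fibre}}-|\nabla\tilde s|^2)/\tilde s^2$. By (5.2), (5.3) and $\sec h\le c$, all three pieces have $\sec\le\kappa$ away from $M_0$.

A neighbourhood of $M_0$ in the glued space is now the product of $M_0$ with a neighbourhood of the tip of the cone over $(S^d,h)$.

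*Step 2: smoothing the seams.* Let $\rho$ be the signed distance to $\{z=0\}$ in $(M^{1,1},\tilde g)$. Near $Q_+\setminus M_0$ put $\phi=\arcsin(\rho/\tilde s)$. Use coordinates $(x,\phi)$, where $x\in Q_+\setminus M_0$ is constant along the gradient lines of $\phi$. The metric of $P$, extended across the face by reflection, is
$$g_0=\gamma_\phi+|\nabla\phi|^{-2}d\phi^2+\tilde s(x,\phi)^2h|_\Gamma .$$
Here $\gamma_\phi$ is the metric on a level set. All coefficients are even in $\phi$, and $|\nabla\phi|=1/\tilde s$ at $\phi=0$. So along the seam, $g_0$ has the same $1$-jet as
$$g_1=\gamma_0+\tilde s(x,0)^2\big(d\phi^2+h|_\Gamma\big),$$
which is the metric of $P_+$ extended across its boundary.

Near $M_0$ the function $\phi$ is the polar angle of $(y',z')$, and $g_0=g_1$ there. By Lemma 5.4 we may change $g_0$ on a compact set away from $M_0$ so that it equals $g_1$ near the seam. Then $P$ and $P_+$ glue smoothly. We treat $P_-$ in the same way.

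The resulting space $\mathcal X_\varepsilon$ is smooth away from $M_0$, and has $\sec\le1+2\varepsilon$ there. It is bi-Lipschitz to $\mathcal X$, with constant tending to $1$ as $\varepsilon\to0$.

*Step 3: smoothing the cone.* Scale the metric of Lemma 5.5 by $\lambda^2$, with $\lambda$ small, and use it to replace the tip of the cone in the product neighbourhood $U$ of $M_0$. This gives a closed smooth manifold $M_{\varepsilon,\lambda}$ with $\sec\le1+2\varepsilon$.

The cone and its smoothing are bi-Lipschitz by a radial map that is the identity outside the modified region. The constant does not change under scaling. So all the $M_{\varepsilon,\lambda}$ are uniformly bi-Lipschitz to $\mathcal X$, and hence to one fixed closed Riemannian manifold.

For fixed $\varepsilon$, the spaces $M_{\varepsilon,\lambda}$ converge to $\mathcal X_\varepsilon$ in the Gromov–Hausdorff sense as $\lambda\to0$. Indeed, intrinsic distances in $U$ change by $O(\lambda)$. A shortest path passes between the modified region and the complement of $U$ a number of times that is bounded independently of $\lambda$. So all distances change by $O(\lambda)$.

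We thus obtain smooth manifolds $M_i\to\mathcal X$, homeomorphic to $\mathcal X$, with $\sec\le\kappa_i$ and $\kappa_i\to1$.

*Step 4: the injectivity radius.* By the uniform bi-Lipschitz bound, there are $C,\ell_0>0$ such that every loop of length $\ell\le\ell_0$ in $M_i$ contracts, with its base point fixed, through loops of length at most $C\ell$.

If $C\ell<\pi/\sqrt{\kappa_i}$, this homotopy lifts under the exponential map, so the loop lifts to a closed curve. A closed geodesic lifts to a line segment. The lengths of closed geodesics in the $M_i$ therefore have a uniform positive lower bound.

Suppose that $\liminf\operatorname{inj}M_i<\pi$. By Lemma 2.1, along a subsequence the $M_i$ contain isometrically embedded circles whose lengths converge to some $\ell\in(0,2\pi)$. In the limit, $\mathcal X$ contains an isometrically embedded circle of length $\ell$. Opposite points on it are joined by two shortest paths of length less than $\pi$, contradicting Proposition 5.2.

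Hence $\liminf\operatorname{inj}M_i\ge\pi$. After rescaling by factors tending to $1$, we have
$$\sec\le1,\qquad\operatorname{inj}M_i\ge\pi,\qquad\operatorname{diam}M_i\le\pi+8\sqrt\theta+o(1).$$

Finally let $\theta\to0$ and take a diagonal sequence. All its members are homeomorphic to the manifold of Proposition 5.3. A closed topological manifold of dimension at least five has only finitely many smoothings up to diffeomorphism [Kirby and Siebenmann, 1977]. A subsequence therefore consists of metrics on one smooth manifold $M$. ∎

*Proof of Corollary C.* For (1), take $W_+$ to be a union of $m+1$ disjoint discs. Then $b_3(M)\ge m$.

For (2), embed $K$ as a proper subpolyhedron of $S^{n-5}$, and let $W_+$ be a smooth regular neighbourhood of it.

For (3), take $n=6$ and let $W_+$ consist of $m+1$ arcs in $S^1$, with $m\ge0$. Then $M$ is $2$-connected and $b_3(M)=2m$. By [Smale, 1962], every closed $2$-connected $6$-manifold is diffeomorphic to $S^6$ or to a connected sum of copies of $S^3\times S^3$. So each of them occurs. ∎

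**Remark 5.6.** All our examples are simply connected. The construction does not address the pinching question in dimensions two and three, or under a lower Ricci bound. It also leaves open whether there are infinitely many almost Blaschke manifolds in dimensions four and five.
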